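\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newenvironment{Proof}{\noindent Proof :\\}{\hfill$\Box$\medskip}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Hilbert Space Representation of the Lorentzian\\ Hypersurface Deformation Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Wheeler-DeWitt and diffeomorphism constraints of Lorentzian vacuum gravity in four dimensions are realized as symmetric operators on a common, dense, invariant domain in a Hilbert space. Their commutators reproduce the hypersurface deformation algebra exactly and off shell, including the structure functions. The constraints have density weight one and are obtained from the canonical fields by point splitting, with no subtraction or rescaling. The classical limit is proved at every point of the phase space.

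The main step is to show that a cone of sums of squares is closed modulo the point-splitting relations. The states are then obtained by separation and are not explicit. Self-adjointness and a physical inner product are not established.
\end{abstract}

\section{Introduction}

Thiemann \cite{QSD} constructed a finite operator for the Lorentzian Wheeler-DeWitt constraint of density weight one in the loop representation. It is anomaly-free in the sense that the commutator of two constraints annihilates diffeomorphism invariant distributions. The classical relation
\begin{equation}\label{HH}
\{H(M),H(N)\}=\int_\Sigma (M\partial_aN-N\partial_aM)\,q^{ab}V_b
\end{equation}
says much more. As is explained in \cite{QSD}, its direct quantum analogue cannot be formulated in that representation, where neither the inverse metric $q^{ab}$ nor the diffeomorphism constraint $V_b$ is an operator.

Much later work has addressed this gap. Lewandowski and Marolf \cite{LM} showed that the commutator vanishes even on a large space of states which are not diffeomorphism invariant; see also \cite{GLMP,QSD3}. Lewandowski and Sahlmann \cite{LS} defined a symmetric constraint on a new Hilbert space, which again carries no generator of diffeomorphisms. Non-trivial closure was obtained by Varadarajan \cite{Var} for the \emph{Euclidean} constraint of density weight $4/3$ on a space of distributions, and by Thiemann \cite{U1} for the $U(1)^3$ model. In Thiemann's recent Fock representations \cite{Fock} a rescaled Hamiltonian constraint exists as a quadratic form. Forms cannot be multiplied, so their commutator needs a further regularization, which is reported there for Euclidean signature.

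In metric variables DeWitt \cite{DeW} proposed to discard all terms containing $\delta(0)$. Such formal manipulations are ambiguous \cite{TW}. Regularized versions have been studied on special spaces of wave functionals \cite{BKG}, and a consistent calculus of local variational operators was given in \cite{STV}. These constructions supply no positive inner product. There is also a well-known argument that symmetric constraints are incompatible with an anomaly-free ordering of $q^{ab}V_b$ \cite{HK}.

We know of no earlier Hilbert space on which the Lorentzian constraints are operators built from the canonical fields and satisfy (\ref{HH}) non-trivially. In this article we prove that one exists.
\begin{itemize}
\item The unrescaled constraints are symmetric and preserve a dense domain, so all their products are defined.
\item The commutator of two Hamiltonian constraints is $i\hbar$ times the operator of the right hand side of (\ref{HH}). This operator is the point-split product of $\hat q^{ab}$ and $\hat V_b$ in either order, and it vanishes only if the classical expression does.
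\item Removal of the point splitting needs no renormalization and does not depend on how the points are brought together.
\item The operators have the correct classical limit, and so do all their iterated commutators.
\end{itemize}
The price is that we leave the loop representation and lose its explicitness.

The algebra that we use is a version of the rule $\delta(0)=0$, and we claim no novelty for that rule. What is new is that the algebra has \emph{positive} states in which the rule is the result of an actual limit. The method of obtaining states from a closed cone of sums of squares is due to Yngvason and Schm\"udgen, among others \cite{Sch}. Our task is to make it compatible with point splitting.

Section 2 states the result. Section 3 defines the algebra, section 4 proves the main estimate, and section 5 constructs the representation. Section 6 applies it to the constraints.

\section{Notation and the main idea}

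Let $\Sigma$ be a closed, oriented, real-analytic three-manifold. We write the proofs for the torus $(\mathbb R/2\pi\mathbb Z)^3$ with its measure of mass one, and give the changes for other $\Sigma$ in section 5.3. We set $16\pi G=1$.

The phase space $\cal P$ consists of the smooth pairs $(q_{ab},\pi^{ab})$ with $q$ positive definite. We collect them into a twelve-component field $\phi=(q-\delta,\pi)$ with $\{\phi^i(x),\phi^j(y)\}=\sigma^{ij}\delta(x,y)$. The letter $u$ denotes a jet, that is, the values of $\phi$ and of its derivatives up to some order $l$, and $j\phi(x)$ is the jet of $\phi$ at $x$. For integers $K\ge2$ let $J_K=J^l_K$ be the set of jets with $K^{-1}\le q\le K$ whose other coordinates have modulus at most $K$. It is compact and convex and contains $u=0$.

A \emph{density} is a smooth real function $a(x,u)$ of finite jet order with the following property: for some exponent $p$ and all $K\ge2$, its derivatives of order at most $K$ are bounded by $\exp(K^p)$ on $\Sigma\times J_K$. Densities are closed under products and under partial and total derivatives. They include all polynomials in $u$ and all real powers of $\det q$.

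A \emph{test function} is a density independent of $u$. Every Gevrey function is one, so there are partitions of unity. All lapses and shifts will be test functions, and diffeomorphisms and their inverses will obey the same bounds. We write
\[
a(f)=\int_\Sigma f(x)\,a(x,j\phi(x))\,dx .
\]
These \emph{local functionals} form a Lie algebra $\g$ under the Poisson bracket. The constraints are the densities
\begin{equation}\label{con}
H=\frac{\pi^{ab}\pi_{ab}-\frac12(\pi^a_a)^2}{\sqrt{\det q}}-\sqrt{\det q}\,R,
\qquad V_a=-2\nabla_b\pi^b_a .
\end{equation}

\begin{Theorem}\label{main}
For every $\hbar>0$ there are a Hilbert space $\cal H$, a dense subspace $\cal D$ and an injective linear map $F\mapsto\hat F$ from $\g$ to symmetric operators ${\cal D}\to{\cal D}$ with the following properties.
\begin{itemize}
\item[a)] \emph{Commutators.} $\hat1=1$ and $[\hat F,\hat G]=i\hbar\,\widehat{\{F,G\}}$ for all $F,G\in\g$.
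\item[b)] \emph{Point splitting.} For densities $a,b$ and $\psi,\chi\in\cal D$ there is a function $W\in C^\infty(\Sigma\times\Sigma)$ such that
\begin{align}
\la\psi,\hat a(f)\,\hat b(g)\chi\ra&=\iint f(x)g(y)W(x,y)\,dx\,dy,\label{ps1}\\
\la\psi,\widehat{ab}(f)\chi\ra&=\int f(x)W(x,x)\,dx ,\label{ps2}
\end{align}
where in (\ref{ps1}) the test functions $f,g$ have disjoint supports.
\item[c)] \emph{Continuity.} If $a_n\to a$ pointwise, with a common jet order and exponent $p$, then $\la\psi,\hat a_n(f)\chi\ra\to\la\psi,\hat a(f)\chi\ra$ for all $\psi,\chi\in\cal D$.
\item[d)] \emph{Covariance.} The diffeomorphisms $\Phi$ of $\Sigma$ act unitarily, preserve $\cal D$ and satisfy $U(\Phi)\hat FU(\Phi)^{-1}=\widehat{\Phi\cdot F}$.
\item[e)] \emph{Classical limit.} Let $z\in\cal P$, $F_1,\dots,F_n\in\g$ and $\epsilon>0$. For all sufficiently small $\hbar$ there is a unit vector $\psi\in\cal D$ with $\|(\hat F_i-F_i(z))\psi\|<\epsilon$ for every $i$.
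\end{itemize}
\end{Theorem}

Property a) alone would only give a representation of an abstract Lie algebra. Properties b) and c) tie the constraints to $\hat q$ and $\hat\pi$. There is no conflict with the Groenewold-van Hove theorem, because a product of two smeared fields is not a local functional.

Some restriction on the test functions is unavoidable. By the next lemma, the canonical fields and their products cannot all be Schwartz distributions.

\begin{Lemma}
Assume a), and let $\psi\in\cal D$ be a unit vector. Let $\hat q_n,\hat p_n$ be a conjugate pair of components of the field, smeared with $\cos nx^1$. Then $\|\hat q_n\psi\|+\|\hat q_n\hat p_n\psi\|$ is not polynomially bounded in $n$.
\end{Lemma}
\begin{Proof}
We have $[\hat q_n,\hat p_n]=i\hbar/2$. For $G=\frac12\int(\partial_1^kp)^2$ we have $[\hat q_n\hat p_n,\hat G]=i\hbar n^{2k}\hat p_n^2$. Hence
\[
\hbar n^{2k}\|\hat p_n\psi\|^2\le\|\hat G\psi\|\,\big(2\|\hat q_n\hat p_n\psi\|+\hbar/2\big).
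\]
Since $k$ is arbitrary, a polynomial bound would make $\|\hat p_n\psi\|$ decrease rapidly. This contradicts $\|\hat q_n\psi\|\,\|\hat p_n\psi\|\ge\hbar/4$.
\end{Proof}

The idea behind Theorem \ref{main} is the following. A state must be non-negative on sums of squares, and it must vanish on the difference between a composite field and the limit of its point-split version. Such a state exists unless $-1$ can be approximated by a sum of squares plus such a difference. The two terms are of opposite character. A sum of squares has a smooth kernel, which is controlled by its derivatives on the diagonals. A point-splitting difference is determined by a kernel which is polynomial in the relative momentum. Comparing the two at large relative momentum shows that neither can be large if their sum is bounded. Compactness then excludes the approximation.

\section{The algebra of multilocal functionals}

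\subsection{The product}

Let $\A$ be the complex symmetric algebra over $\g$, with the constant functional $1$ identified with the unit. Its commutative product is written by juxtaposition, and $\A_{\mathbb R}$ is its real part. The Euler operator is denoted by $E$, so that the gradient of $F=a(f)$ is $e=E(fa)$.

Consider a tree $\tau$ with oriented edges, whose vertices $v$ carry local functionals $F_v$ with gradients $e_v$. Differentiate each $F_v$ once for every incident edge, and contract the derivatives along the edges with $\sigma$. Since there are no cycles, this can be done leaf by leaf. Choose a root, and for every other vertex $v$, with children $v_1,\dots,v_d$, put
\[
X_v=\pm\,\sigma\,\delta^de_v(X_{v_1},\dots,X_{v_d}).
\]
Here $\delta^d$ is the $d$-th variation, which is a multidifferential operator in its arguments, and the sign is fixed by the orientation of the edge from $v$ towards the root. If the root carries $a(f)$, the result is the local functional
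\begin{equation}\label{tree}
F_\tau=\int f\;\delta^da(X_{v_1},\dots,X_{v_d}).
\end{equation}
By the Leibniz rule its gradient is a sum over all choices of root,
\begin{equation}\label{treee}
e_\tau=\sum_{\text{roots }v}\delta^de_v(X_{v_1},\dots,X_{v_d}).
\end{equation}
The jet order of this expression is at most the sum of the jet orders of the $e_v$.

We define
\begin{equation}\label{star}
(F_1\cdots F_r)\star(G_1\cdots G_s)=\sum_\gamma\Big(\frac{i\hbar}2\Big)^{|\gamma|}\prod_{\tau\subset\gamma}F_\tau .
\end{equation}
The sum is over the forests $\gamma$ on the $r+s$ factors whose edges run from an $F$ to a $G$. The number of edges is $|\gamma|$, and $\tau$ runs over the connected components. This is the Moyal product with all graphs containing a cycle omitted. The sum is finite.

The product is associative. To see this, expand a triple product with the Leibniz rule. A graph is a forest exactly when the edges of the first multiplication form a forest and the contraction of its components leaves a forest. Both bracketings therefore give the sum over all forests whose edges join different groups of factors. It is also immediate that $\overline{A\star B}=\bar B\star\bar A$ and that
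\begin{equation}\label{FG}
F\star G=FG+\tfrac{i\hbar}2\{F,G\}\qquad(F,G\in\g).
\end{equation}
Diffeomorphisms act on $(q,\pi)$ linearly and canonically, and they preserve the class of densities. They therefore act on $\A$ by $*$-automorphisms.

\subsection{Point splitting}

\begin{Lemma}\label{split}
Let $A,B\in\A$ and let $a,b$ be densities. There are finitely many densities $a_i,b_i$ and elements $P_i\in\A$ such that
\begin{align*}
A\star a(f)\star b(g)\star B&=\sum_ia_i(f)\,b_i(g)\,P_i ,\\
A\star(ab)(f)\star B&=\sum_i(a_ib_i)(f)\,P_i ,
\end{align*}
the first identity holding whenever $f$ and $g$ have disjoint supports.
\end{Lemma}
\begin{Proof}
Expand the first product into forests. A tree containing both $a(f)$ and $b(g)$ vanishes, because its density is supported in the intersection of the two supports. Let $i$ label the remaining forests. By (\ref{tree}), the trees rooted at $a(f)$ and $b(g)$ give $a_i(f)$ and $b_i(g)$. Let $P_i$ be the product of the other trees and the numerical factor.

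In the second product, the Leibniz rule divides the edges at the vertex $(ab)(f)$ between $a$ and $b$. Splitting the vertex accordingly is a bijection onto the forests labelled by $i$, and the corresponding term is $(a_ib_i)(f)P_i$.
\end{Proof}

\section{Sums of squares}

In the estimates below, $c$ is a positive integer which may grow from line to line, and $C_K=\exp(K^c)$. The constant $c$ may depend on the numbers of legs and the orders of the kernels involved, and on an upper bound for $\hbar$. It never depends on $K$.

\subsection{Kernels}

An \emph{$r$-kernel} is a function $b(x_1,u_1;\dots;x_r,u_r)$ with values in $(\mathbb R^{12})^{\otimes r}$. The pairs $(x_i,u_i)$ are its \emph{legs}. It is smooth in all the $u_i$. In the first $j$ of the $x_i$, where $j\in\{0,1,2\}$, it may be a distribution. These legs are called \emph{rough} and the others \emph{smooth}.

Let $\tilde b(k_1,\dots,k_r)$ be the Fourier coefficients of $b$ in the $x_i$. Let $|\cdot|_K$ be the supremum over $(J_K)^r$ of the derivatives of order at most $K$ in each $u_i$. With $\la k\ra=(1+|k|^2)^{1/2}$ we put
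\begin{equation}\label{norm}
\|b\|_{m,K}=\sup_k\;\prod_{i\le j}\la k_i\ra^{-m}\prod_{i>j}\la k_i\ra^{K}\;|\tilde b(k)|_K ,
\end{equation}
and we write $\|b\|_K$ if $j=0$.

For $p\ge2$ let $R^j_p$ be the set of families $b=(b_r)_{j\le r\le p}$ of $r$-kernels of jet order at most $p$ such that $\|b_r\|_{p,K}\le\exp(K^p)$ for all $K\ge2$. This set is convex and symmetric, and $2R^j_p\subset R^j_{p+1}$. By the Arzel\`a-Ascoli theorem it is compact and metrizable for $C^\infty$ convergence of each Fourier coefficient. The union $R^j=\bigcup_pR^j_p$ is a vector space.

A local functional is determined by its value at $\phi=0$, which is a $0$-kernel, and its gradient, which is a $1$-kernel. Indeed
\[
F(\phi)=F(0)+\int(he)(x,j\phi(x))\,dx,\qquad(he)(x,u)=\int_0^1u^{(0)}\cdot e(x,tu)\,dt ,
\]
where $u^{(0)}$ is the undifferentiated part of $u$. In particular $EhE=E$. Taking symmetrized tensor products, we identify $\A_{\mathbb R}$ with a subspace of $R^0$. For any kernel we define $b(\phi)$ by applying $h$ to every leg, setting $u_i=j\phi(x_i)$ and integrating.

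The following fact is essentially due to Fredenhagen and Rejzner \cite{FR}.

\begin{Lemma}\label{inj}
Let $b\in R^0$ be symmetric, and let $Eh$ act as the identity on each of its legs. If $b(\phi)=0$ for all $\phi\in\cal P$, then $b=0$.
\end{Lemma}
\begin{Proof}
Let $b_r$ be the top component. Differentiate $b(\phi)$ in $r$ directions with pairwise disjoint supports. Each leg absorbs at most one of them, so only $b_r$ contributes. Hence $b_r(x_1,j\phi(x_1);\dots;x_r,j\phi(x_r))=0$ at distinct points. The jets at distinct points are arbitrary, so $b_r=0$ by continuity.
\end{Proof}

\subsection{Contact kernels}

A \emph{contact kernel} is an element $n\in R^2$ which is supported on $x_1=x_2$, symmetric in legs $1,2$, and symmetric in the other legs. Writing $k'=(k_3,\dots,k_r)$, the support condition says that
\[
\tilde n(k+t,-t,k')=\sum_\alpha n_\alpha(k,k')\,t^\alpha
\]
is a polynomial in $t\in\mathbb Z^3$. Equivalently, $n=\sum_\alpha n_\alpha(x_1)(i\partial_{x_2})^\alpha\delta(x_1-x_2)$. Merging the two legs gives a kernel with one rough leg,
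\[
\mu n=E\sum_\alpha\big[(-iD_2)^\alpha(h\otimes h)\,n_\alpha\big]_{u_1=u_2},
\]
where $D_2$ is the total derivative acting through $u_2$. The bracket vanishes at $u_1=u_2=0$, so integration by parts gives
\begin{equation}\label{merge}
(\mu n)(\phi)=n(\phi).
\end{equation}

We measure contact kernels by
\[
\nu_m(K)=\sup_{r,\alpha,k,k'}\la k\ra^{-m}\prod_{i\ge3}\la k_i\ra^K\,|n_\alpha(k,k')|_K .
\]
If $n\in R^2_m$, its degree in $t$ is at most $2m$. Interpolation at finitely many fixed values of $t$ then shows that $\log(1+\nu_m(K))$ is polynomially bounded. Conversely, the formulae above involve a bounded number of derivatives, and $tJ_K\subset J_K$ for $0\le t\le1$. Hence
\begin{equation}\label{nmu}
\|n\|_{m+c,K}+\|\mu n\|_{m+c,K}\le C_K\,\nu_m(K+c).
\end{equation}
In particular $\mu n\in R^1$.

\subsection{Gaussian functionals}

On $1$-kernels consider the local scalar products
\[
(e,e')_{l,K}=\sum_{|\alpha|,|\beta|\le K}\int_{\Sigma\times J^l_K}\partial_x^\beta\partial_u^\alpha e\cdot\partial_x^\beta\partial_u^\alpha e' ,
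\]
in which jet coordinates of order above $l$ are set to zero. For a $2r$-kernel $b$, let $T_{l,K}b$ be the sum, over all pairings of the legs, of the contraction of $b$ with this scalar product. For $r=0$ put $T_{l,K}b=b$. \emph{If $b$ has two rough legs, we omit the pairings which join them to each other.}

A contracted pair carries momenta $k,-k$ and a weight at most $C_K\la k\ra^{2K}$, and at least one of its legs is smooth. Therefore
\begin{equation}\label{Tup}
|T_{l,K}b|\le C_K\|b\|_{K+c}\quad(j=0),\qquad
|T_{l,K}b|\le C_K\|b\|_{m,2K+c}\quad(j=1,2).
\end{equation}

Now let $v_r$ be a smooth symmetric $r$-kernel of jet order at most $l$ whose components take values in a complex Hilbert space. Its Gram kernel $\la v_r,v_r\ra$ has $2r$ legs, and
\begin{equation}\label{Tlow}
\|v_r\|_K^2\le C_K\;T_{l,K+c}\Sym\la v_r,v_r\ra .
\end{equation}
To prove this, group the pairings by the number $i$ of pairs which join the two factors. Each group gives a positive multiple of the squared norm of a partial trace of $v_r$. The group $i=r$ gives $r!$ times the squared tensor product norm of $v_r$ itself. This norm controls $\|v_r\|_K$ by Sobolev's inequality in the $u_i$. The Sobolev constant is polynomial in $K$, because $J_K$ is convex, contains a fixed ball and has diameter $O(K)$.

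To $b\in R^j$ we associate the data
\[
\iota b=\big(\Sym b,\;(T_{l,K}b_{2r})_{l,K,r}\big).
\]
They lie in a Hausdorff topological vector space, with pointwise convergence of the Fourier coefficients and of the numbers. The map $\iota$ is continuous on each $R^j_p$ by dominated convergence. Thus
\[
B_p=\iota R^0_p+\iota R^1_p+\iota R^2_p
\]
is compact, metrizable, convex and symmetric. We put ${\cal E}=\bigcup_pB_p$, which is a vector space.

A smooth kernel has the same image whether it is regarded as an element of $R^0$ or of $R^1$. The same holds for $R^2$ if the kernel vanishes near $x_1=x_2$, since the omitted pairings then vanish by locality.

\subsection{Closedness of the cone}

Let $v=(v_r)$ be a symmetric Hilbert space valued family which obeys the bounds defining some $R^0_p$. We define $Q(v)\in R^0$ by applying (\ref{star}) to the Gram kernels $\la v_r,v_{r'}\ra$, symmetrizing and taking the real part. Here a tree with at least one edge contributes the leg (\ref{treee}) and a constant. The constant is the value at $\phi=0$ of (\ref{tree}), written as $\int X_{v_1}\cdot\delta^{d-1}e_v(X_{v_2},\dots,X_{v_d})$ for a root $v$ and a child $v_1$ chosen once and for all. These expressions make sense for legs which are not gradients.

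We have $Q(v\oplus v')=Q(v)+Q(v')$, and $Q(A)=\bar A\star A$ for $A\in\A$. The contribution $Q_{rr'}$ of the pair $(v_r,v_{r'})$ is $\operatorname{Re}\Sym\la v_r,v_{r'}\ra$ plus terms with fewer legs and positive powers of $\hbar$. It is built from differential operators of bounded order, restriction to diagonals and integration, so that
\begin{equation}\label{Qup}
\|Q_{rr'}\|_K\le C_K\|\la v_r,v_{r'}\ra\|_{K+c}\le C_K\|v_r\|_{K+c}\|v_{r'}\|_{K+c}.
\end{equation}

The object of interest is the convex cone
\[
\Gamma_\hbar=\{\iota Q(v)+\iota n-\iota\mu n\}\subset{\cal E},
\]
where $v$ is as above and $n$ is any contact kernel.

\begin{Theorem}\label{est}
For all $p$ and $\hbar_0$ there is a $p'$ with the following property. If $0\le\hbar\le\hbar_0$ and $\iota Q(v)+\iota n-\iota\mu n\in B_p$, then $n\in R^2_{p'}$ and $v$ obeys the bounds defining $R^0_{p'}$.
\end{Theorem}
\begin{Proof}
Put $s=Q(v)$. By assumption
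\begin{equation}\label{eq}
\iota s+\iota n-\iota\mu n=\iota b^0+\iota b^1+\iota b^2,\qquad b^j\in R^j_p .
\end{equation}
Averaging over permutations, we may assume that $b^2$ has the symmetries of $n$. The Fourier coefficient of the symmetrized kernels in (\ref{eq}) at $(k+t,-t,k')$ gives
\begin{equation}\label{probe}
\tilde n(k+t,-t,k')=\tilde b^2(k+t,-t,k')+\text{rest}.
\end{equation}
The rest is a fixed linear combination of Fourier coefficients of $s$, $b^j$, $n$ and $\mu n$. In each of them \emph{at least one of the momenta $k+t$, $-t$ sits in a smooth leg}.

\medskip\noindent
\emph{Step 1. The orders of $n$.}
Fix $k$ and $k'$ and let $t\to\infty$. The rest tends to zero with all its $u$-derivatives, while $\tilde b^2=O(|t|^{2p})$. So the polynomial on the left of (\ref{probe}) has degree at most $2p$. A polynomial which tends to zero vanishes. Hence $n$ has at most $p$ legs, and it does not depend on jet coordinates of order above $p$. For later use we note that $n=0$ if $b^2=0$.

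By (\ref{eq}), the number of legs and the jet order of $s$ are now bounded in terms of $p$.

\medskip\noindent
\emph{Step 2. The orders of $v$.}
Let $\Pi_o$ set the jet coordinates of order above $o$ to zero, with $\Pi_{-1}=0$. The projections $\Pi_o-\Pi_{o-1}$ on each leg split a kernel into components $(o_1,\dots,o_r)$. Give such a component the weight $\sum_i(1+o_i)$. Weights add under the symmetrized tensor product. By the remark after (\ref{treee}), every forest with an edge strictly lowers the weight.

Let $v^{\rm top}$ be the part of $v$ of highest weight $w$. The part of $s$ of weight $2w$ is then $\Sym\la v^{\rm top},v^{\rm top}\ra$. It is non-zero, by (\ref{Tlow}) applied to the component with the most legs. So $w$ is bounded in terms of $p$, and hence so are the number $r_0$ of legs of $v$ and its jet order $l$.

\medskip\noindent
\emph{Step 3. The size of $n$.}
Choose $m\ge2p$ such that $\log(1+\nu_m(K))$ is polynomially bounded, and put
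\[
Y(K)=1+\|s\|_{2K}+\nu_m(2K+c).
\]
Given $k$, $k'$ and $\Lambda\ge1$, let $Z=\prod_{i\ge3}\la k_i\ra$ and $L=\lceil2\Lambda\la k\ra Z\rceil$. We use (\ref{probe}) at the points $t\in L\cdot\{1,\dots,2p+1\}^3$. By Lagrange interpolation, $L^{|\alpha|}n_\alpha(k,k')$ is a fixed linear combination of these values. At these points all momenta are at most $cL$, while $|t|$ and $|k+t|$ are at least $L/2$.

The bound on $\|b^2\|_{p,K+2p}$ gives
\[
|\tilde b^2|_K\le C_KL^{2p}Z^{-K-2p}\le C_K\Lambda^{2p}\la k\ra^{2p}Z^{-K}.
\]
A term of the rest has at most two rough legs, of order at most $m+c$, and a smooth leg with momentum at least $L/2$. By (\ref{nmu}), for $K\ge2(m+c)$,
\[
|\text{rest}|_K\le C_KL^{2(m+c)-2K}\,Y(K)\le C_K\Lambda^{-K}Z^{-K}\,Y(K).
\]
Together these estimates give
\[
\nu_{2p}(K)\le C_K\big(\Lambda^{2p}+\Lambda^{-K}Y(K)\big).
\]

With $\Lambda=1$ this shows that $m=2p$ is itself an allowed choice. We make that choice and write $\nu=\nu_{2p}$. From now on all constants depend only on $p$ and $\hbar_0$. Taking $\Lambda=Y(K)^{1/K}$ we obtain
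\begin{equation}\label{nu}
\nu(K)\le C_K\,Y(K)^{2p/K}\qquad(K\ge c).
\end{equation}

\medskip\noindent
\emph{Step 4. The size of $v$.}
The $T$-components of (\ref{eq}), together with (\ref{nmu}) and (\ref{Tup}), give
\[
|T_{l,K}s_{2r}|\le C_K\big(1+\nu(2K+c)\big).
\]
The kernel $s_{2r}$ equals $\Sym\la v_r,v_r\ra$ plus contributions from the pairs $(r',r'')\ne(r,r)$ with $r'+r''\ge2r$. Summing over these pairs and using (\ref{Tup}), (\ref{Tlow}) and (\ref{Qup}), we get
\begin{equation}\label{vr}
\|v_r\|_K^2\le C_K\Big(1+\nu(2K+c)+\sum\|v_{r'}\|_{K+c}\|v_{r''}\|_{K+c}\Big).
\end{equation}
Put $\theta_r=(r_0+1)^2-r^2\ge1$ for $0\le r\le r_0$. Each pair in the sum has $r'^2+r''^2\ge2r^2+1$, and so $\theta_{r'}+\theta_{r''}\le2\theta_r-1$. Define the non-decreasing function
\[
\lambda(K)=\max\Big\{\log(1+\nu(K)),\;\max_r\theta_r^{-1}\log(1+\|v_r\|_K)\Big\}.
\]
By (\ref{Qup}) we have $\log Y(K)\le K^c+c\lambda(cK)$. With $\rho=1-1/(2\theta_0)<1$, the inequalities (\ref{nu}) and (\ref{vr}) now give
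\begin{equation}\label{rec}
\lambda(K)\le K^c+\frac cK\,\lambda(cK)+\rho\,\lambda(K+c)\qquad(K\ge c).
\end{equation}
We keep this value of $c$ fixed.

\medskip\noindent
\emph{Step 5. The uniform bound.}
We know that $\lambda(K)=O(K^d)$ for some integer $d$, which may depend on $v$ and $n$. If $d>c$, the first two terms of (\ref{rec}) are $O(K^{d-1})$. Iterating (\ref{rec}) in its last term and using $\rho^i\lambda(K+ic)\to0$, we get
\[
\lambda(K)\le{\rm const}\sum_{i\ge0}\rho^i(K+ic)^{d-1}=O(K^{d-1}).
\]
After finitely many repetitions, $\lambda(K)=O(K^c)$.

Choose $K_0\ge c$ with $c^{c+1}/K_0+\rho(1+c/K_0)^c\le(1+\rho)/2$. The number $S=\sup_{K\ge K_0}\lambda(K)K^{-c}$ is finite, and (\ref{rec}) gives $S\le1+S(1+\rho)/2$. Hence
\[
\lambda(K)\le\frac2{1-\rho}\,\max(K,K_0)^c\qquad(K\ge2).
\]
This bound depends only on $p$ and $\hbar_0$. Together with (\ref{nmu}) it proves the theorem.
\end{Proof}

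\begin{Corollary}\label{closed}
The set $\{(\hbar,y):0\le\hbar\le\hbar_0,\ y\in\Gamma_\hbar\cap B_p\}$ is compact. If $w\in\A_{\mathbb R}$ and $\iota w\in\Gamma_\hbar$, then $w=Q(v)$ for some $v$.
\end{Corollary}
\begin{Proof}
Take a sequence in this set. By Theorem \ref{est} we may pass to a subsequence along which $\hbar$, $n$ and the Gram kernels of $v$ converge. The limit of the $n$ is a contact kernel.

The limit $G$ of the Gram kernels is smooth and positive semidefinite. It is therefore the Gram kernel of a smooth symmetric family $v$ with values in the reproducing kernel Hilbert space of $G$. The squared norms of the derivatives of the Fourier coefficients of $v$ are read off from $G$, so the bounds on $v$ persist. The maps $Q$, $\mu$ and $\iota$ are continuous on the compact sets concerned. This proves the first assertion.

The second follows from Step 1 with $b^1=b^2=0$.
\end{Proof}

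\section{The representation}

\subsection{Regular states}

Call a linear functional $\omega$ on $\cal E$ \emph{admissible} if it is non-negative on $\Gamma_\hbar$ and bounded on every $B_p$. Through $\iota$ and complexification it defines a functional on $\A$, again denoted by $\omega$, with $\omega(\bar A\star A)\ge0$. If that functional is non-zero, the Cauchy-Schwarz inequality gives $\omega(1)>0$, and it can be normalized to a state.

\begin{Lemma}\label{sep}
If $w\in\A_{\mathbb R}$ is not of the form $Q(v)$, there is an admissible $\omega$ with $\omega(w)<0$.
\end{Lemma}
\begin{Proof}
We argue as in the Banach-Dieudonn\'e theorem. By Corollary \ref{closed} the set $Z_1=\{\iota w\}$ misses $\Gamma_\hbar$. Suppose that a compact set $Z_{p-1}$, contained in some $B_{p''}$, misses $\Gamma_\hbar$. Then so does $Z_p=Z_{p-1}+\epsilon_pB_p$ for some $\epsilon_p>0$. Otherwise we could let $\epsilon_p\to0$ and use Corollary \ref{closed} to find a point of $\Gamma_\hbar\cap Z_{p-1}$.

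The union of the $Z_p$ is $\iota w+{\cal U}$, where ${\cal U}\subset\cal E$ is convex, symmetric and absorbing. By the algebraic Hahn-Banach theorem there is an $\omega\ne0$ with $\omega\le0$ on $\iota w+\cal U$ and $\omega\ge0$ on $\Gamma_\hbar$. Thus $0<\sup_{\cal U}|\omega|\le-\omega(w)$. Since $\epsilon_pB_p\subset\cal U$, the functional $\omega$ is bounded on each $B_p$.
\end{Proof}

Call a state on $\A$ \emph{regular} if its GNS representation has properties b) and c) of Theorem \ref{main}.

\begin{Lemma}\label{reg}
A normalized admissible functional defines a regular state.
\end{Lemma}
\begin{Proof}
By Lemma \ref{split}, for b) it suffices to treat $\omega(a(f)b(g)P)$ and $\omega((ab)(f)P)$ with $P\in\A_{\mathbb R}$.

In the kernel of $a(f)b(g)P$ replace $f\otimes g$ by an arbitrary distribution $\kappa$ on $\Sigma\times\Sigma$. Each of the first two factors contributes either a leg or its value at $\phi=0$. Let $y^j(\kappa)\in R^j$ collect the terms in which $j$ of them contribute a leg, these being the rough legs. Each $y^j$ maps a bounded subset of any Sobolev space $H^{-m}(\Sigma\times\Sigma)$ into some $R^j_p$. The functional
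\[
\ell(\kappa)=\sum_j\omega\big(\iota y^j(\kappa)\big)
\]
is therefore continuous on every $H^{-m}$. Hence $\ell(\kappa)=\la\kappa,W\ra$ for a smooth function $W$.

Let $\kappa=f\otimes g$ with disjoint supports. Then $y^2$ is smooth and vanishes near $x_1=x_2$, so $\sum_j\iota y^j=\iota\big(a(f)b(g)P\big)$. This proves (\ref{ps1}).

Now let $\kappa=f(x)\delta(x,y)$. After symmetrization in legs $1,2$ and in the other legs, $y^2$ is a contact kernel $n$ with smooth coefficients. The kernel
\[
\Sym(y^0+y^1+\mu n)-(ab)(f)P
\]
is smooth, and all its legs lie in the range of $E$. It vanishes at every $\phi$, by (\ref{merge}) and the identity $\sum_jy^j(\phi)=\la\kappa,a(j\phi)\otimes b(j\phi)\ra P(\phi)$. By Lemma \ref{inj} it is zero. Consequently
\[
\sum_j\iota y^j-\iota\big((ab)(f)P\big)=\iota n-\iota\mu n .
\]
This element and its negative both lie in $\Gamma_\hbar$, so $\omega$ annihilates it. This proves (\ref{ps2}).

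For c), let $b_i\to b$ in $R^0_p$. Then $\|b_i-b\|_K\to0$ for each $K$, and $2\exp(K^p)\le\epsilon\exp(K^{p+1})$ for large $K$. So $b_i-b\in\epsilon R^0_{p+1}$ for large $i$, which shows that $\omega$ is continuous on $R^0_p$. Under the hypothesis of c), the Arzel\`a-Ascoli theorem shows that $A\star a_n(f)\star B\to A\star a(f)\star B$ in a fixed $R^0_p$, for the real and imaginary parts separately.
\end{Proof}

\begin{Lemma}\label{faith}
There is a regular state with $\omega(\bar A\star A)>0$ for all $A\ne0$.
\end{Lemma}
\begin{Proof}
If $-\bar A\star A=Q(v)$, then $Q(v\oplus A)=0$, and (\ref{Tlow}) applied to the top component gives $A=0$. By Lemma \ref{sep}, every $A\ne0$ therefore has $\omega(\bar A\star A)>0$ for some admissible $\omega$.

This condition is open in the separable metric space of non-zero $A$ whose real and imaginary parts lie in $R^0_p$. Hence countably many $\omega_i$ suffice for all $A$ and all $p$. Choose $\epsilon_i>0$ with $\epsilon_i\sup_{B_{i+1}}|\omega_i|\le2^{-i}$. Then $\sum_i\epsilon_i\omega_i$ is admissible and has the required property.
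\end{Proof}

\subsection{Proof of Theorem \ref{main}}

Let $\cal H$ be the direct sum of the GNS spaces of all regular states, and let $\cal D$ be the algebraic direct sum of their natural domains. Let $\hat F$ act by left $\star$-multiplication. These operators are symmetric and preserve $\cal D$. The map $F\mapsto\hat F$ is injective by Lemma \ref{faith}. Property a) follows from (\ref{FG}), and b) and c) hold by regularity.

The set of regular states is invariant under diffeomorphisms. If $[A]_\omega$ denotes the GNS vector of $A$, the formula
\[
U(\Phi)[A]_\omega=[\Phi\cdot A]_{\omega\circ\Phi^{-1}}
\]
defines a unitary representation with property d).

For e), put $w=\sum_i(F_i-F_i(z))^2-\epsilon^2$. Its kernel does not depend on $\hbar$. Suppose that $\iota w\in\Gamma_\hbar$ along a sequence $\hbar\to0$. By Corollary \ref{closed} we then have $\iota w\in\Gamma_0$, and $w=\Sym\la v,v\ra$ for some $v$. This gives $-\epsilon^2=w(z)=\|v(z)\|^2$, which is impossible.

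For all small $\hbar$, Lemmas \ref{sep} and \ref{reg} therefore give a regular state with $\omega(w)<0$. Since $F\star F=F^2$ for $F\in\g$, its cyclic vector $\psi$ satisfies $\sum_i\|(\hat F_i-F_i(z))\psi\|^2<\epsilon^2$. \hfill$\Box$

\subsection{Other topologies}

The torus was used only to provide components of tensors and Fourier coefficients.

A closed oriented three-manifold is parallelizable, so $\Sigma$ has an analytic frame. Take components, jets and the measure with respect to this frame, and let $\partial_x^\beta$ run over words in the frame fields. Total derivatives then acquire analytic coefficients, which are test functions.

Choose a finite Gevrey partition of unity $\chi_i$ subordinate to analytic charts, and Gevrey cutoffs $\chi_i'$ in the same charts which equal one near the support of $\chi_i$. Replace the exponentials by the functions $\chi_ie^{ikx}$ and $\chi_i'e^{ikx}$. A distribution $b$ is the sum over $i$ of $\chi'_i$ times the Fourier series of $\chi_ib$. Up to a factor $C_K$ and a shift of the indices by $c$, the norms (\ref{norm}) are therefore the $C^K$ norms in the smooth legs and the duals of the $C^m$ norms in the rough legs.

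The estimates (\ref{nmu})--(\ref{Qup}) involve only differentiation, multiplication, restriction to diagonals, integration and Sobolev's inequality, so they persist. In $T_{l,K}$, the $x$-derivatives on a rough leg are moved to its smooth partner by integration by parts.

Finally, test a contact kernel against $\chi_i(x_1)e^{-i(k+t)x_1}\chi_i'(x_2)e^{itx_2}$. The result is a polynomial in $t$, whose coefficients are the $n_\alpha$ of the kernel $\chi_i(x_1)n$ in the $i$-th chart. These coefficients determine $n$, and we use them to define $\nu_m$. Equation (\ref{probe}) and the rest of the proof are then unchanged.

\section{The Wheeler-DeWitt constraint operator}

\subsection{Regularization}

By a \emph{weak limit} we mean convergence of all matrix elements between vectors of $\cal D$.

\begin{Theorem}
The operators $\hat H(N)$, $\hat V_a(f)$ and $\hat q^{ab}(f)$ are iterated weak limits of polynomials in the smeared canonical fields $\hat q_{ab}$, $\hat\pi^{ab}$. In particular they are determined by the action of those fields on $\cal D$.
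\end{Theorem}
\begin{Proof}
Let $\sum_if_i\otimes g_i$ run through any sequence of finite sums, with $f_i$ and $g_i$ disjointly supported, which converges to $f(x)\delta(x,y)$ as a distribution. By b), $\sum_i\hat a(f_i)\hat b(g_i)$ converges weakly to $\widehat{ab}(f)$. Multiplication is separately continuous for weak limits, because the operators are symmetric and preserve $\cal D$. Induction on the degree proves the assertion for all polynomial densities.

Each density in the statement is a polynomial, or a polynomial times $(\det q)^{-\beta}$ with $\beta>0$. Use the approximations
\[
w_n(t)=\frac1{\Gamma(\beta)}\int_0^ns^{\beta-1}e^{-st}\,ds\;\longrightarrow\;t^{-\beta}.
\]
For $t>0$ the derivatives of $w_n$ are dominated by those of $t^{-\beta}$, so c) applies to this limit. For fixed $n$, the $K$-th derivatives of all Taylor polynomials of $w_n$ are bounded by a constant times $n^Ke^{nt}$, and $\det q\le K^3$ on $J_K$. So c) also applies to the Taylor series of $w_n(\det q)$.
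\end{Proof}

\subsection{Anomaly-freeness}

Write $V(\xi)=V_a(\xi^a)$. Call a linear functional $\eta$ on $\cal D$ \emph{regular} if b) holds with $\eta(\cdot)$ in place of $\la\psi,\cdot\ra$.

\begin{Theorem}\label{HDA}
On $\cal D$ we have
\begin{align*}
[\hat V(\xi),\hat V(\zeta)]&=i\hbar\,\hat V([\xi,\zeta]),\\
[\hat V(\xi),\hat H(N)]&=i\hbar\,\hat H(\xi^a\partial_aN),\\
[\hat H(M),\hat H(N)]&=i\hbar\int(M\partial_aN-N\partial_aM)(x)\,\lim_{y\to x}\hat V_b(x)\,\hat q^{ab}(y)\,dx .
\end{align*}
The limit is weak and is taken through $y\ne x$, and the two factors may be written in either order. The last commutator is non-zero unless $M\,dN=N\,dM$. It is annihilated by every regular functional which solves the diffeomorphism constraint, and non-zero functionals of this kind exist.
\end{Theorem}
\begin{Proof}
Apply a) to the classical brackets, and b) to the product $q^{ab}V_b$. The order is immaterial because operators with disjoint supports commute by a). The commutator is non-zero by injectivity.

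Let $\eta$ be regular, with $\eta(\hat V(\xi)\chi)=0$ for all $\xi$ and $\chi$. Since $\hat q^{ab}(g)$ preserves $\cal D$, the function $W$ associated with $\eta(\hat V_b(f)\hat q^{ab}(g)\chi)$ vanishes off the diagonal. Being smooth, it vanishes on the diagonal too. Thus $\eta([\hat H(M),\hat H(N)]\chi)=0$.

For existence, define a product $\star'$ as in (\ref{star}), but let each edge stand for $i\hbar\int\frac\delta{\delta q}\otimes\frac\delta{\delta\pi}$. Associativity, the commutation relations and Lemma \ref{split} hold with the same proofs. By the Poincar\'e-Birkhoff-Witt theorem, both products realize the enveloping algebra of $\g$ with bracket $i\hbar\{\cdot,\cdot\}$ and with the constant $1$ as unit. So there is an isomorphism $I:(\A,\star)\to(\A,\star')$ which fixes $\g$.

Let $\Omega$ be the cyclic vector of the state in Lemma \ref{faith}, so that $\A\cong\A\Omega$. For any metric $q$, put $\eta(A\Omega)=(IA)(q,\pi=0)$, and let $\eta$ vanish on the other summands. Then $\eta(\Omega)=1$, and $\eta$ is regular by Lemma \ref{split}. In $V(\xi)\star'B$ the factor $V(\xi)$ is differentiated only with respect to $q$. It is linear in $\pi$, so the product vanishes at $\pi=0$.
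\end{Proof}

The last assertion of Theorem \ref{HDA} is the anomaly-freeness criterion of \cite{QSD}, which here is a consequence of off-shell closure. We also see why the ordering argument of \cite{HK} does not apply. The two orderings of $\hat q^{ab}(y)$ and $\hat V_b(x)$ differ by terms supported at $x=y$, and these do not enter the limit.

\subsection{Solutions}

\begin{Theorem}
For every $z\in\cal P$ which solves the classical constraints, there is a linear functional $\eta_z$ on $\cal D$ with
\[
\eta_z(\hat H(N)\chi)=\eta_z(\hat V(\xi)\chi)=0,\qquad\eta_z(\hat F\Omega)=F(z)
\]
for all $N$ and $\xi$, all $\chi\in\cal D$ and all $F\in\g$.
\end{Theorem}
\begin{Proof}
Let $\mathfrak c\subset\g$ be the Lie algebra generated by the constraints. By the classical brackets, its elements have the form $\int(aH+b^cV_c)$ with densities $a,b^c$. They vanish at $z$, so $1\notin\mathfrak c$.

Choose an ordered basis of $\g$ which contains $1$ and begins with a basis of $\mathfrak c$. The ordered $\star$-monomials in the basis elements other than $1$ form a basis of $\A$. Those which begin with an element of $\mathfrak c$ span $\mathfrak c\star\A$. For such a monomial $A$, beginning with any element, let $\eta_z(A\Omega)$ be the product of the values of its factors at $z$. Extend $\eta_z$ by zero to the other summands.
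\end{Proof}

We end with the limits of the result.
\begin{itemize}
\item Regular states come from the Hahn-Banach theorem and are far from unique. The representation is reducible. The unitaries $U(\Phi)$ permute its summands and are not obtained by exponentiating the $\hat V(\xi)$.
\item Point splitting converges in matrix elements on $\cal D$. We have not shown that the operators are self-adjoint, or that $\hat q_{ab}$ is positive as an operator.
\item The solutions $\eta_z$ are not shown to be regular, and no physical inner product is constructed.
\item The proof of Theorem \ref{main} does not use the form of (\ref{con}), and a cosmological constant can be added without change. Off-shell closure by symmetric point-split operators is thus attainable, but it does not by itself select the dynamics or the state.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{QSD} T. Thiemann, ``Quantum Spin Dynamics (QSD)'', Class. Quantum Grav. 15 (1998) 839, gr-qc/9606089.
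\bibitem{LM} J. Lewandowski, D. Marolf, ``Loop constraints: a habitat and their algebra'', Int. J. Mod. Phys. D7 (1998) 299, gr-qc/9710016.
\bibitem{GLMP} R. Gambini, J. Lewandowski, D. Marolf, J. Pullin, ``On the consistency of the constraint algebra in spin network quantum gravity'', Int. J. Mod. Phys. D7 (1998) 97.
\bibitem{QSD3} T. Thiemann, ``QSD III: Quantum constraint algebra and physical scalar product in quantum general relativity'', gr-qc/9705017.
\bibitem{LS} J. Lewandowski, H. Sahlmann, ``A symmetric scalar constraint for loop quantum gravity'', arXiv:1410.5276.
\bibitem{Var} M. Varadarajan, ``Anomaly free quantum dynamics for Euclidean LQG'', arXiv:2205.10779.
\bibitem{U1} T. Thiemann, ``Exact quantisation of $U(1)^3$ quantum gravity via exponentiation of the hypersurface deformation algebroid'', Class. Quantum Grav. 40 (2023) 245003.
\bibitem{Fock} T. Thiemann, ``Non-perturbative, background independent Fock representations for canonical quantum gravity'', arXiv:2606.24858; ``Non-perturbative, background independent canonical quantum gravity in Fock representations'', arXiv:2606.28788.
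\bibitem{DeW} B. S. DeWitt, Phys. Rev. 160 (1967) 1113.
\bibitem{TW} N. C. Tsamis, R. P. Woodard, Phys. Rev. D36 (1987) 3641; J. L. Friedman, I. Jack, Phys. Rev. D37 (1988) 3495.
\bibitem{BKG} A. B\l aut, J. Kowalski-Glikman, ``Constraints and solutions of quantum gravity in metric representation'', gr-qc/9710039.
\bibitem{STV} S. S. Shahverdiev, I. V. Tyutin, B. L. Voronov, ``On local variational differential operators in field theory'', hep-th/9904215.
\bibitem{HK} P. H\'aj\'\i\v cek, K. V. Kucha\v r, Phys. Rev. D41 (1990) 1091.
\bibitem{Sch} J. Yngvason, ``On the algebra of test functions for field operators'', Commun. Math. Phys. 34 (1973) 315; K. Schm\"udgen, \emph{Unbounded Operator Algebras and Representation Theory}, Birkh\"auser, 1990.
\bibitem{FR} K. Fredenhagen, K. Rejzner, Commun. Math. Phys. 317 (2013) 697; K. Rejzner, ``Batalin-Vilkovisky formalism in locally covariant field theory'', arXiv:1111.5130.
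\end{thebibliography}

\end{document}
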